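\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\setlist[enumerate]{label=(\roman*)}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\A{\mathbf{A}}
\def\E{\mathbf{E}}
\def\HH{\mathbf{H}}
\def\J{\mathbf{J}}
\def\F{\mathbf{F}}
\def\PP{\mathbf{P}}
\def\LL{\mathbf{L}}
\def\TT{\mathbf{T}}
\def\kk{\mathbf{k}}
\def\w{\mathbf{w}}
\def\bPi{\boldsymbol{\Pi}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\fr{\mathfrak{r}}
\def\fs{\mathfrak{s}}
\def\dv{\operatorname{div}}

\title[Point charges as limits of solitary waves]{Point charges in the Bopp-Podolsky electrodynamics:\\ derivation of the self-force from nonlinear\\ Schr\"odinger and Klein-Gordon fields}
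\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ nonlinear Schr\"odinger, or Klein-Gordon, fields in $\R^3$ minimally coupled with the full time dependent Bopp-Podolsky equations
\[
(\Box+a^2\Box^2)(\phi,\A)=4\pi\sum_{j=1}^Nq_j(\rho_j,\J_j).
\]
We let the Planck constant $\e$ tend to zero and keep $a$, the masses and the charges fixed. We prove that solitary waves keep their shape and converge, with rate $O(\e)$, to point charges driven by their retarded interactions and by the Land\'e-Thomas self-force. No form factor, renormalization or smallness of the charges is needed. In the Klein-Gordon case the limit equation is Lorentz covariant, and the convergence holds on every compact time interval before the first collision.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the evolution problem
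\begin{equation}\label{S}
\begin{cases}
\Pi_j^0\psi_j=\frac{1}{2m_j}\bPi_j^2\psi_j-h_\e(\psi_j),\qquad j=1,\dots,N,\\
(\Box+a^2\Box^2)(\phi,\A)=4\pi\sum_jq_j(\rho_j,\J_j),\\
\rho_j=|\psi_j|^2,\qquad \J_j=\frac1{m_j}\Re(\bar\psi_j\bPi_j\psi_j),
\end{cases}
\end{equation}
and with its Lorentz invariant counterpart
\begin{equation}\label{KG}
\begin{cases}
(\Pi_j^0)^2\psi_j=\bPi_j^2\psi_j+m_j^2\psi_j-\mu_jh_\e(\psi_j),\qquad j=1,\dots,N,\\
(\Box+a^2\Box^2)(\phi,\A)=4\pi\sum_jq_j(\rho_j,\J_j),\\
\rho_j=\Re(\bar\psi_j\Pi^0_j\psi_j),\qquad \J_j=\Re(\bar\psi_j\bPi_j\psi_j).
\end{cases}
\end{equation}
The unknowns $\psi_j\in\mathbb C$, $\phi\in\R$, $\A\in\R^3$ depend on $(t,x)\in\R\times\R^3$. We have $a,\e,m_j,\mu_j>0$, $q_j\in\R$, $2<p<10/3$, $\Box=\partial_t^2-\Delta$ and
\[
\Pi_j^0=i\e\partial_t-q_j\phi,\qquad \bPi_j=-i\e\nabla-q_j\A,\qquad h_\e(\psi)=\e^{3(p-2)/2}|\psi|^{p-2}\psi .
\]

These systems describe charged matter interacting with the field $\E=-\nabla\phi-\partial_t\A$, $\HH=\nabla\times\A$ in the electrodynamics of Bopp \cite{Bopp} and Podolsky \cite{Pod}. The speed of light is $1$ and $\e$ is the Planck constant. For $N=1$, system \eqref{S} was introduced by d'Avenia and Siciliano \cite{dS}, who found electrostatic standing waves for it.

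The purpose of the Bopp-Podolsky theory is to make room for point charges. A unit charge at rest has the bounded potential $\mathcal K(x)=(1-e^{-|x|/a})/|x|$ and finite energy. It is less clear how it should move: its own field has no limit at its position, so the Lorentz force is undefined. After earlier work of Land\'e and Thomas \cite{LT} and Zayats \cite{Z}, a self-force was defined by Gratus, Perlick and Tucker \cite{GPT} through an averaging axiom. Kiessling \cite{Kie} defined the force by postulating conservation of the total momentum, and Hoang et al.\ \cite{Hoang} showed that conservation of energy-momentum leads to the formula of \cite{GPT}. In these works the point particle is part of the assumptions. Systems \eqref{S} and \eqref{KG} contain no particles and no force law, but they have solitary waves of width $\e$. We show that the whole dynamics of point charges, self-force included, emerges from them as $\e\to0$.

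We first describe the initial value problem. With $J_k$ the Bessel functions, let
\[
g(\sigma)=\frac{J_1(\sqrt\sigma/a)}{a\sqrt\sigma},\qquad G(t,x)=g(t^2-|x|^2)\,\mathbf 1_{\{t>|x|\}} .
\]
Then $G$ is the retarded solution of $(\Box+a^2\Box^2)G=4\pi\delta_0$. We fix, independently of $\e$,
\begin{itemize}
\item past trajectories $X_j\in C^{1,1}((-\infty,0];\R^3)$, constant near $-\infty$, with $|\dot X_j|<1$ and with distinct endpoints $X_j(0)$;
\item a smooth potential $(\phi^{\rm ex},\A^{\rm ex})$, bounded together with each derivative on every strip $[0,T]\times\R^3$, which may be zero, an incoming wave or an applied field.
\end{itemize}
For negative times the charges are carried rigidly along the given trajectories,
\begin{equation}\label{past}
(\rho_j,\J_j)(t,x):=\rho_j\big(0,x-X_j(t)+X_j(0)\big)\,(1,\dot X_j(t)),\qquad t<0,
\end{equation}
and the field equation is understood in the retarded form
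\begin{equation}\label{ret}
(\phi,\A)=(\phi^{\rm ex},\A^{\rm ex})+G*\sum_jq_j(\rho_j,\J_j),
\end{equation}
with convolution in space-time. The initial data are $\psi_j(0)\in H^2$ for \eqref{S}, and $(\psi_j,\Pi^0_j\psi_j)(0)\in H^1\times L^2$ for \eqref{KG}. A solution on $[0,T]$ has $(\phi,\A)\in C([0,T];L^\infty)$ and $\psi_j\in C([0,T];H^k)\cap C^1([0,T];L^2)$, with $k=2$ for \eqref{S} and $k=1$ for \eqref{KG}.

Next we describe the limit. Let $\mathbf b(\tau,r,\w,v)=r-\tau\w+v\times(\w\times r)$. Given a Lipschitz curve $Z$ with $\sup|\dot Z|<1$, let $\tau_Z=\tau_Z(t,x)\ge0$ be the solution of $\tau=|x-Z(t-\tau)|$. For a bounded function $\w(\cdot)$ we put, with $r=x-Z(t-\tau)$,
\begin{equation}\label{LT}
\begin{split}
\LL[Z,\w](t,x,v)&=g(0)\,\frac{\mathbf b(\tau,r,\w(t-\tau),v)}{\tau-r\cdot\dot Z(t-\tau)}\bigg|_{\tau=\tau_Z},\\
\TT[Z,\w](t,x,v)&=2\int_{\tau_Z}^\infty g'(\tau^2-|r|^2)\,\mathbf b(\tau,r,\w(t-\tau),v)\,d\tau ,
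\end{split}
\end{equation}
and we omit $\w$ when $\w=\dot Z$. Writing $v_j=\dot X_j$, the equation of motion for $t\ge0$ is
\begin{equation}\label{motion}
\frac{d}{dt}\mathcal P_j(v_j)=\F_j:=q_j(\E^{\rm ex}+v_j\times\HH^{\rm ex})+\sum_{i\ne j}q_iq_j\big(\LL[X_i]+\TT[X_i]\big)+q_j^2\,\TT[X_j],
\end{equation}
with the right hand side evaluated at $(t,X_j(t),v_j(t))$. The momentum $\mathcal P_j(v)$ is either $m_jv$ or $M_jv/\sqrt{1-|v|^2}$. The last term,
\[
-\frac{q_j^2}{a^2}\int_0^\infty\frac{J_2\big(\sqrt{\tau^2-|r|^2}/a\big)}{\tau^2-|r|^2}\,\mathbf b\big(\tau,r,v_j(t-\tau),v_j(t)\big)\,d\tau,\qquad r=X_j(t)-X_j(t-\tau),
\]
is the self-force of \cite{LT,Z,GPT,Hoang}. We denote by $[0,T_*)$ the maximal interval on which \eqref{motion} has a solution with $|v_j|<1$ and without collisions (see Proposition \ref{ode}).

Finally we need a gauge invariant distance between a wave and a particle. Write $\psi_j=u_je^{iS_j}$ with $u_j=|\psi_j|$, and set $S_j=0$ and $\J_j/u_j=0$ where $u_j=0$. Let $\|w\|_\e^2=\e^2\|\nabla w\|_2^2+\|w\|_2^2$ and
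\begin{equation}\label{dist}
\begin{gathered}
d_j(t)=\inf_{Y\in\R^3}\Big\{|Y-X_j(t)|+\|u_j(t)-Q_j^Y(t)\|_\e\Big\}+\kappa_j(t),\\
Q_j^Y(t,x)=\e^{-3/2}Q_j\big(\Lambda_j(t)^{-1}(x-Y)/\e\big).
\end{gathered}
\end{equation}
For system \eqref{S}, $Q_j$ is the positive radial $H^1$ solution of $-\frac1{2m_j}\Delta Q+\omega_jQ=Q^{p-1}$, where $\omega_j>0$ is determined by $\|Q_j\|_2=1$, and
\[
\mathcal P_j(v)=m_jv,\qquad \Lambda_j=I,\qquad \kappa_j=\|\J_j/u_j-v_ju_j\|_2 .
\]

\begin{Th}[Point charges from Schr\"odinger fields]\label{thS}
Let $p\in(2,10/3)$, $a,m_j>0$, $q_j\in\R$, $T\in(0,T_*)$ and $K>0$. There exist $\e_0,C>0$ with the following property. If $\e<\e_0$ and the initial data satisfy
\begin{equation}\label{data}
\int\rho_j(0)=1,\qquad d_j(0)\le K\e,\qquad j=1,\dots,N,
\end{equation}
then \eqref{S} has a unique solution on $[0,T]$, and for all $j$ and $t\in[0,T]$
\begin{enumerate}
\item $d_j(t)\le C\e$;
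\item $\big|\int(\rho_j,\J_j)(t)\,\varphi-(1,v_j(t))\,\varphi(X_j(t))\big|\le C\e\|\varphi\|_{W^{1,\infty}}$ for every $\varphi\in W^{1,\infty}$.
\end{enumerate}
Moreover, as $\e\to0$, $(\E,\HH)$ converges in $L^\infty(0,T;L^4_{\rm loc})$ to the sum of the external field and of the retarded fields of the point charges $q_j$ at $X_j$.
\end{Th}

For system \eqref{KG} we fix frequencies such that
\begin{equation}\label{freq}
m_j\sqrt{\frac{p-2}{8-2p}}<\omega_j<m_j .
\end{equation}
Now $Q_j$ is the positive radial $H^1$ solution of $-\Delta Q+(m_j^2-\omega_j^2)Q=\mu_jQ^{p-1}$. The constant $\mu_j$ is determined by $\omega_j\|Q_j\|_2^2=1$, so that the wave has total charge $q_j$. We set
\begin{gather*}
M_j=\omega_j+\frac13\|\nabla Q_j\|_2^2,\quad \mathcal P_j(v)=\frac{M_jv}{\sqrt{1-|v|^2}},\quad \gamma_j=\frac1{\sqrt{1-|v_j|^2}},\quad \Lambda_j=(I-v_j\otimes v_j)^{1/2},\\
\kappa_j=\|\J_j/u_j-\gamma_j\omega_jv_ju_j\|_2+\|e^{-iS_j}\Pi_j^0\psi_j-\gamma_j\omega_ju_j+i\e v_j\cdot\nabla u_j\|_2 .
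\end{gather*}

\begin{Th}[Relativistic point charges from Klein-Gordon fields]\label{thKG}
Assume \eqref{freq}. With these definitions, Theorem \ref{thS} holds for system \eqref{KG}. Moreover $T_*=+\infty$ unless two of the point charges collide at time $T_*$. In particular, for $N=1$ every $T>0$ is allowed.
\end{Th}

The conditions on $p$ and $\omega_j$ are the classical ones for the orbital stability of the uncharged waves \cite{Caz,Sh}. For a suitable $K$, condition \eqref{data} is satisfied by
\[
\psi_j(0)=Q_j^{X_j(0)}(0)\,e^{i\xi_j\cdot x/\e},\qquad \xi_j=m_jv_j(0)+q_j\A(0,X_j(0)).
\]
Indeed $\A(0,\cdot)$ depends on the data only through the densities $\rho_i(0)$, and it is Lipschitz uniformly in $\e$ by Lemma \ref{point}. For \eqref{KG} one replaces $m_j$ by $\gamma_j(0)\omega_j$ and chooses $\Pi_j^0\psi_j(0)$ so that the last term of $\kappa_j(0)$ vanishes. The constants in the theorems depend on $a$ and $T$, and we make no claim about $a\to0$ or about times beyond $T_*$.

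The proofs rest on a modulated energy, as in the work of Bronski and Jerrard \cite{BJ}, and on the coercivity estimate of Weinstein \cite{W}. Three new difficulties arise.

First, the method of \cite{BJ} needs a force which is almost constant across the soliton, whereas the self-field varies by an amount of order one over the distance $\e$. We show that the rapidly varying part of the Lorentz force is the gradient of an even function, of size $\e$ on the soliton. Its work is then essentially a total time derivative.

Second, the soliton sheds matter, which may travel near the speed of light and acts back on it. The Bopp-Podolsky field energy is indefinite, so its conservation does not control this. We use instead a bilinear estimate on light cones (Lemma \ref{cone}).

Third, in the relativistic case the self-field does work of order $\e$ on the Lorentz contraction, while we can afford only $\e^2$. This term is cancelled exactly by another one, which comes from the motion of the centre of energy. The cancellation is a dynamical form of the role played by Poincar\'e stresses in classical electron theory.

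Let us compare with earlier work. The literature following \cite{dS} is mostly about stationary solutions, see e.g.\ \cite{CT,Heb,Ram,Cap}. Soliton dynamics in prescribed smooth fields is well understood \cite{BJ,FGJS,Sq}. The closest result with a dynamical field is due to Long and Stuart \cite{LS}, who derived the Lorentz force law for Klein-Gordon-Maxwell solitons. There the coupling constant tends to zero and the limit is a test particle, with no self-force. In the Maxwell theory, radiation reaction has been obtained as a small correction, either for rigid extended charges \cite{Spohn} or for assumed families of bodies whose charge and mass vanish with their size \cite{GHW}. We know of no earlier theorem in which point charges of fixed strength, with their self-force, are obtained from a local gauge invariant field theory in three space dimensions.

Section \ref{sec2} recalls the Lagrangian origin of the two systems and their balance laws. Section \ref{sec3} contains what we need about the operator $\Box+a^2\Box^2$, the two initial value problems and the ground state. Section \ref{sec4} analyses the field of concentrated waves, for both systems at once. Theorems \ref{thS} and \ref{thKG} are proved in Sections \ref{sec5} and \ref{sec6}. The Cauchy problem is treated in Appendix \ref{appA} and the light cone estimate in Appendix \ref{appB}.

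\subsection*{Notations}
\begin{itemize}
\item Function spaces, and integrals without a domain, refer to $\R^3$; $\|\cdot\|_s$ is the $L^s$ norm.
\item A dot is a time derivative, and $\nabla_{t,x}=(\partial_t,\nabla)$.
\item The letter $C$ stands for positive constants. Outside Appendix \ref{appA} they do not depend on $\e$.
\item We drop the index $j$ when a single wave is involved.
\end{itemize}

\section{Deduction of the systems and of the balance laws}\label{sec2}

As in \cite[Section 2]{dS}, the total Lagrangian density is $\mathcal L_{\rm BP}+\sum_j\mathcal L_j$, where
\[
\mathcal L_{\rm BP}=\frac1{8\pi}\Big\{|\E|^2-|\HH|^2+a^2\big[(\dv\E)^2-|\nabla\times\HH-\partial_t\E|^2\big]\Big\}.
\]
The density $\mathcal L_j$ is, in the two cases,
\[
\Re(\bar\psi\,\Pi^0\psi)-\frac{|\bPi\psi|^2}{2m}+\frac2p\,\bar\psi h_\e(\psi)
\quad\text{and}\quad
\frac{|\Pi^0\psi|^2-|\bPi\psi|^2-m^2|\psi|^2}2+\frac\mu p\,\bar\psi h_\e(\psi).
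\]
The substitution $\psi=k\tilde\psi$, with $k^p\e^{3(p-2)/2}=1$, turns the first density into that of \cite{dS} with $(\hbar,m,q)=k^2(\e,m_j,q_j)$. Varying $\psi_j$ we get the first equations of \eqref{S} and \eqref{KG}. Varying the potentials we get
\[
(1+a^2\Box)\big(\dv\E,\ \nabla\times\HH-\partial_t\E\big)=4\pi\sum_jq_j(\rho_j,\J_j).
\]
In the Lorenz gauge $\partial_t\phi+\dv\A=0$ this is the second equation of both systems.

For \eqref{S}, the energy and the momentum of a wave are
\[
\cE=\frac1{2m}\|\bPi\psi\|_2^2-\frac2p\int\bar\psi h_\e(\psi),\qquad \PP=m\int\J .
\]
For \eqref{KG} they are $\cE=\int e$ and $\PP=\int\mathbf p$, where
\[
e=\frac{|\Pi^0\psi|^2+|\bPi\psi|^2+m^2|\psi|^2}{2}-\frac\mu p\,\bar\psi h_\e(\psi),\qquad \mathbf p=\Re\big(\overline{\Pi^0\psi}\,\bPi\psi\big).
\]
Multiply the matter equation by the conjugates of $\psi$, $\Pi^0\psi$ and $\bPi\psi$, and take imaginary parts. Since $[\Pi^0,\bPi]=i\e q\E$ and $\bPi\times\bPi=i\e q\HH$, we obtain in both cases
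\begin{equation}\label{bal}
\partial_t\rho+\dv\J=0,\qquad \dot\cE=q\int\J\cdot\E,\qquad \dot\PP=q\int(\rho\E+\J\times\HH),
\end{equation}
and, for \eqref{KG},
\begin{equation}\label{balloc}
\partial_te+\dv\mathbf p=q\,\J\cdot\E .
\end{equation}
In particular, for every $v\in\R^3$,
\begin{equation}\label{work}
\dot\cE-v\cdot\dot\PP=q\int(\J-\rho v)\cdot(\E+v\times\HH).
\end{equation}
By \eqref{past} the continuity equation also holds for negative times and across $t=0$. Hence the retarded term in \eqref{ret} satisfies the Lorenz condition.

\section{Preliminaries}\label{sec3}

\subsection{The operator $\Box+a^2\Box^2$}

The function $g$ is smooth on $[0,\infty)$ and $g(0)=1/(2a^2)$. The decay of the Bessel functions gives
\begin{equation}\label{decay}
|g^{(k)}(\sigma)|\le C(1+\sigma)^{-3/4-k/2},\qquad k=0,1,2 .
\end{equation}
It is classical (see e.g.\ \cite{GPT,Hoang}) that $G/4\pi$ is the difference of the retarded fundamental solutions of $\Box$ and $\Box+a^{-2}$. Thus $\int_\R G\,dt=\mathcal K$, and spatial convolution with $G(t)$ is the Fourier multiplier
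\begin{equation}\label{mult}
4\pi\bigg(\frac{\sin t|\xi|}{|\xi|}-\frac{\sin t\sqrt{|\xi|^2+a^{-2}}}{\sqrt{|\xi|^2+a^{-2}}}\bigg).
\end{equation}
Moreover
\begin{equation}\label{dG}
\nabla_{t,x}G=g(0)\Big(1,-\frac x{|x|}\Big)\delta(t-|x|)+2g'(t^2-|x|^2)\,(t,-x)\,\mathbf 1_{\{t>|x|\}} .
\end{equation}
The first term leads to the operators
\[
\mathcal M_\tau\varphi(x)=\int_{|y-x|=\tau}\varphi\,dS,\qquad
\cC f(t,x)=\int f(t-|x-y|,y)\,dy=\int_0^\infty\mathcal M_\tau[f(t-\tau)](x)\,d\tau .
\]
We shall use the estimate for spherical means of Strichartz and Littman \cite{Str,Lit}, which after scaling reads
\begin{equation}\label{sph}
\|\mathcal M_\tau\varphi\|_4\le C\tau^{1/2}\|\varphi\|_{4/3}.
\end{equation}

\begin{Lem}\label{lin}
Let $f$ vanish for $t<0$. For $t\in[0,T]$ and $s\in\R$, with $C=C(a,T)$,
\begin{enumerate}
\item $|G*f|\le C\int_0^t\|f\|_1$ and $|\nabla_{t,x}G*f|\le C\,\cC|f|+C\int_0^t\|f\|_1$ at time $t$;
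\item $\|\cC f(t)\|_4+\|\nabla_{t,x}G*f(t)\|_4\le C\int_0^t\|f\|_{4/3}$;
\item $\|G*f(t)\|_{H^{s+2}}+\|\partial_tG*f(t)\|_{H^{s+1}}+\|\Box G*f(t)\|_{H^s}\le C\int_0^t\|f\|_{H^s}$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $t\le T$, both $G$ and the last term of \eqref{dG} are bounded and have bounded support. Together with \eqref{sph} this gives (i) and (ii). The function \eqref{mult} and its first time derivative vanish at $t=0$, and its $k$-th time derivative is $O((1+|\xi|)^{k-2})$ for $k\le2$. This gives (iii).
\end{proof}

The formula in the next lemma is well known for $\w=\dot Z$, see \cite{GPT,Hoang}. We apply the linear map from sources to fields also to sources which are not conserved.

\begin{Lem}\label{point}
Let $Z$ be Lipschitz with $|\dot Z|\le\theta<1$, and let $|c(s)|,|\w(s)|\le1$. Then $G*(c\,\delta_Z)$ and its space-time gradient are bounded by a constant $C(a,\theta)$. The field of the source $(1,\w)\delta_Z$ satisfies
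\[
\E+v\times\HH=\LL[Z,\w]+\TT[Z,\w]\qquad\text{a.e.},
\]
and both terms are bounded by $C(a,\theta)$ when $|v|\le1$.
\end{Lem}
\begin{proof}
The map $r\mapsto r+Z(t-|r|)$ is bi-Lipschitz, with Jacobian $1-\dot Z\cdot r/|r|$. Hence
\[
\cC(c\,\delta_Z)(t,x)=\frac{\tau\,c(t-\tau)}{\tau-r\cdot\dot Z(t-\tau)}\bigg|_{\tau=\tau_Z},\qquad r=x-Z(t-\tau),
\]
which is bounded by $(1-\theta)^{-1}$. The formula for the field now follows from \eqref{dG}. For $\tau>\tau_Z$ we have $|r|<\tau$, so $\sigma(\tau)=\tau^2-|r|^2$ satisfies $\sigma'\ge2(1-\theta)\tau$ and $\sigma\ge(1-\theta)(\tau-\tau_Z)^2$. By \eqref{decay},
\[
\int_{\tau_Z}^\infty|g(\sigma)|\,d\tau\le C,\qquad \int_{\tau_Z}^\infty|g'(\sigma)|\,\tau\,d\tau\le\frac1{2(1-\theta)}\int_0^\infty|g'|\le C .\qedhere
\]
\end{proof}

The singular part of the self-field is described by the function
\[
\Sigma(v,z)=\sqrt{(1-|v|^2)|z|^2+(v\cdot z)^2}.
\]

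\begin{Lem}\label{pert}
Let $X\in C^{1,1}((-\infty,T])$ be constant near $-\infty$, with $|\dot X|\le\theta<1$. Let $t\le T$, $|x_0|\le R$ and $|v|\le1$. Let $Z,\w$ be as in Lemma \ref{point}, with
\[
|Z-X|+|\dot Z-\dot X|+|\w-\dot X|\le\delta\qquad\text{on }(-\infty,t].
\]
Then, for a.e.\ $x$ and with $C=C(a,\theta,X,R)$,
\begin{enumerate}
\item $|\TT[Z,\w](t,x,v)-\TT[X](t,x_0,v)|\le C(\delta+|x-x_0|)$;
\item $|\LL[Z,\w](t,x,v)-\LL[X](t,x_0,v)|\le C(\delta+|x-x_0|)$, if $|x_0-X(t)|\ge1/R$;
\item $\big|\LL[Z,\w](t,x,\dot X(t))-g(0)\nabla_z\Sigma(\dot X(t),x-Z(t))\big|\le C(\delta+|x-Z(t)|)$.
\end{enumerate}
Item (i) only needs $X\in C^1$, and its constant depends on $X$ only through $\sup|X|$.
\end{Lem}
\begin{proof}
All the terms are bounded, so we may assume that the right hand sides are small. The function $\tau\mapsto\tau-|x-Z(t-\tau)|$ has slope at least $1-\theta$. Therefore
\[
|\tau_Z(t,x)-\tau_X(t,x_0)|\le C(\delta+|x-x_0|).
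\]
The vectors $r$ in \eqref{LT} stay bounded. By \eqref{decay}, the integrand of $\TT$ and its gradient in $(r,\w)$ are then $O((1+\tau)^{-3/2})$. This proves (i). In (ii) the denominator of $\LL[X]$ is at least $(1-\theta)/(2R)$, and the claim follows because $\dot X$ is Lipschitz.

For (iii), let $z=x-Z(t)\ne0$, $\tau=\tau_Z$ and $\bar\w=(Z(t)-Z(t-\tau))/\tau$. Then $r=z+\tau\bar\w$, and $\tau=|r|$ gives
\[
\tau=\frac{z\cdot\bar\w+\Sigma(\bar\w,z)}{1-|\bar\w|^2},\qquad \frac{|z|}2\le\tau\le\frac{|z|}{1-\theta}.
\]
So $\LL[Z,\w]$ is a Lipschitz function of $\bar\w$, $\w(t-\tau)$ and $\dot Z(t-\tau)$, uniformly in $z$, being homogeneous of degree zero in $z$. These three vectors are within $C(\delta+|z|)$ of $v=\dot X(t)$. When all of them equal $v$,
\[
\tau-r\cdot v=\Sigma(v,z),\qquad \mathbf b=(1-|v|^2)r-(\tau-r\cdot v)v=(1-|v|^2)z+(v\cdot z)v,
\]
and the quotient is $\nabla_z\Sigma(v,z)$.
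\end{proof}

\subsection{The two initial value problems}

Existence results for Bopp-Podolsky point charges can be found in \cite{KTZ,Hoang}. We include a proof of the version we need.

\begin{Prop}\label{ode}
Equation \eqref{motion} has a unique maximal solution $X_j\in C^1((-\infty,T_*))\cap C^2([0,T_*))$ with $|v_j|<1$ and without collisions on $[0,T_*)$. The forces $\F_j$ are locally Lipschitz on $[0,T_*)$. If $T_*<\infty$, then two charges collide at $T_*$ or $\sup|v_j|=1$ for some $j$. In the relativistic case $\sup|v_j|<1$ whenever $T_*<\infty$.
\end{Prop}
\begin{proof}
Suppose that the curves are known, and of class $C^{1,1}$, up to $t_0\ge0$. For $i\ne j$ the delay in $\LL[X_i]$ is at least $|X_i(t)-X_j(t)|/2$. Thus, for $t-t_0$ small, this term only involves the known part of $X_i$, and it is a given Lipschitz function of $(t,X_j(t),v_j(t))$. By Lemma \ref{pert}(i), the terms $\TT[X_i]$ are Lipschitz with respect to the $C^1$ norm of the curves. The integrated form of \eqref{motion} is then solved by contraction. The forces are bounded, so the solution is $C^{1,1}$. Applying Lemma \ref{pert}(i),(ii) to time translates of $X_i$, we see that $\F_j$ is Lipschitz. The construction can be repeated as long as the speeds stay away from $1$ and the mutual distances from $0$.

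Consider the relativistic case with $T_*<\infty$. The curves are bounded, so by \eqref{decay} the terms $\TT[X_i]$ are bounded whatever the speeds. If $n=r/\tau$ is a unit vector, then $|\mathbf b|\le2\tau|n-\w|$ and $|n-\w|^2\le2(1-n\cdot\w)$. Hence $|\LL[X_i]|\le4g(0)\gamma_i(t-\tau_{X_i})$, and
\[
\Big|\frac d{dt}(\gamma_jv_j)\Big|\le C\max_i\sup_{s\le t}\big(1+|\gamma_iv_i|(s)\big).
\]
By the Gronwall Lemma all $\gamma_j$ are bounded on $[0,T_*)$.
\end{proof}

The next result is proved in Appendix \ref{appA}.

\begin{Prop}\label{cauchy}
For every $\e>0$ and all initial data, each of the systems \eqref{S} and \eqref{KG} has a unique maximal solution, defined on an interval $[0,T_\e)$. It satisfies the balance laws of Section \ref{sec2}. If $T_\e<\infty$, then one of the norms $\|\psi_j\|_2$, $\|\bPi_j\psi_j\|_2$ or, for \eqref{KG}, $\|\Pi^0_j\psi_j\|_2$ is unbounded on $[0,T_\e)$.
\end{Prop}

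\subsection{The ground state}

Let $\lambda,\mu>0$ and $2<p<10/3$. We recall some facts from \cite{Kw,W,Caz}. The equation $-\Delta Q+\lambda Q=\mu Q^{p-1}$ has a unique positive radial solution $Q\in H^1$. It is smooth and strictly decreasing, and it decays exponentially with its first and second derivatives. The operator $L_+=-\Delta+\lambda-(p-1)\mu Q^{p-2}$ satisfies
\begin{equation}\label{wein}
\langle L_+w,w\rangle\ge C^{-1}\|w\|_{H^1}^2\qquad\text{for real $w$ with }\int wQ=0,\ \int w\nabla Q=0 .
\end{equation}
Set $\cI(U)=\frac12\|\nabla U\|_2^2+\frac\lambda2\|U\|_2^2-\frac\mu p\|U\|_p^p$. The Poho\v zaev identity gives $\cI(Q)=\frac13\|\nabla Q\|_2^2$.

\begin{Lem}\label{coer}
Let $b>\lambda(p-2)/(10-3p)$. If $U\in H^1$ is real and $\delta=\inf_y\|U-Q(\cdot-y)\|_{H^1}$ is small, then $|\cI(U)-\cI(Q)|\le C\delta^2$ and
\[
\cI(U)-\cI(Q)+\frac{b}{2\|Q\|_2^2}\big(\|U\|_2^2-\|Q\|_2^2\big)^2\ge C^{-1}\delta^2 .
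\]
\end{Lem}
\begin{proof}
The first claim holds because $\cI$ is $C^2$ and $\cI'(Q)=0$. By the Implicit Function Theorem we may translate $U$ so that $w=U-Q$ is small and $\int w\nabla Q=0$. Up to $o(\|w\|_{H^1}^2)$, twice the left hand side of the second claim equals
\[
B(w)=\langle L_+w,w\rangle+\frac{4b}{\|Q\|_2^2}\Big(\int Qw\Big)^2 .
\]
The radial function $\varphi=\frac1\lambda\big(\frac{Q}{p-2}+\frac12x\cdot\nabla Q\big)$ satisfies $L_+\varphi=-Q$ and $s:=\int Q\varphi=\frac{10-3p}{4\lambda(p-2)}\|Q\|_2^2$. Write $w=k\varphi+w'$ with $\int Qw'=0$. Then
\[
B(w)=k^2s\Big(\frac{4bs}{\|Q\|_2^2}-1\Big)+\langle L_+w',w'\rangle .
\]
The coefficient of $k^2$ is positive by the choice of $b$, and \eqref{wein} applies to $w'$.
\end{proof}

\section{The field of concentrated waves}\label{sec4}

Here the two systems are treated together. Fix $T<T_*$, and $\theta<1$ larger than all the speeds $\sup_{t\le T}|v_j|$. Take data satisfying \eqref{data} and set
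\[
\eta(t)=\e+\sup_{0\le s\le t}\sum_jd_j(s),\qquad t\le T,\ t<T_\e .
\]
The maps $\psi\mapsto\nabla|\psi|$ and $\psi\mapsto e^{iS}\nabla|\psi|$ are continuous from $H^1$ to $L^2$, and $e^{iS}\J/u$ is a constant multiple of $\bPi\psi+i\e e^{iS}\nabla u$. Hence $\eta$ is continuous. We work on an interval $[0,T_1]$ such that
\begin{equation}\label{boot}
\eta(T_1)\le\e^{3/4}.
\end{equation}
The number $\e$ is small, and the constants depend neither on $T_1$ nor on the choice of the data.

\subsection{The centres}

Write $(\rho,\J)=u(\alpha,\beta)$ with $\beta=\J/u$. For \eqref{S} we take $\alpha=u$ and $c=1$. For \eqref{KG} we take $\alpha=\Re(e^{-iS}\Pi^0\psi)$ and $c=\gamma\omega$. In both cases
\[
\|(\alpha,\beta)-c(1,v)u\|_2\le\kappa .
\]
The density $\bar\rho^Y=c\,(Q^Y)^2$ is the image of the probability density $\nu=Q^2/\|Q\|_2^2$ under the map $y\mapsto Y+\e\Lambda y$. With $w=u-Q^Y$ we have
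\begin{equation}\label{dec}
|(\rho,\J)-\bar\rho^Y(1,v)|\le C(Q^Y+|w|)\big(|w|+|(\alpha,\beta)-c(1,v)u|\big).
\end{equation}
Let $D_j\le d_j$ be the quantity obtained by deleting $|Y-X_j(t)|$ in \eqref{dist}, and let $\kk_j=\J_j-\rho_jv_j$.

\begin{Lem}\label{centre}
There are $Y_j\in C^1([0,T_1];\R^3)$ such that
\[
\|u_j-Q_j^{Y_j}\|_\e+|\dot Y_j-v_j|\le CD_j,\qquad |Y_j-X_j|\le Cd_j .
\]
In particular $d_j\le|Y_j-X_j|+CD_j$.
\end{Lem}
\begin{proof}
Let $\Gamma(y)=e^{-|y|^2}$ and let $\nu^t$ be the image of $\nu$ under $\Lambda(t)$. In orthonormal coordinates which diagonalize $\Lambda(t)$, both $\nu^t$ and $\Gamma$ are even in each $y_k$ and strictly decreasing in $|y_k|$. The same is then true of $\nu^t*\Gamma$, which vanishes at infinity. Its Hessian at $0$ is $-\int\nabla\nu^t\otimes\nabla\Gamma$, a diagonal negative definite matrix. So $0$ is its unique maximum point and is nondegenerate, uniformly in $t\in[0,T]$.

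Set $\Phi(t,Y)=\int\rho(t,x)\Gamma((x-Y)/\e)\,dx$. Suppose that $\delta=\|u-Q^{\tilde Y}\|_\e+\kappa$ is small for some $\tilde Y$. By \eqref{dec}, $\|\rho-\bar\rho^{\tilde Y}\|_1\le C\delta$. Hence $y\mapsto\Phi(t,\tilde Y+\e y)$ is within $C\delta$ of $\nu^t*\Gamma$ in $C^2(\R^3)$. It follows that $\Phi(t,\cdot)$ has a unique maximum point $Y(t)$, which is nondegenerate and satisfies $|Y(t)-\tilde Y|\le C\e\delta$. Choosing $\tilde Y$ optimal for $D_j$, and then for $d_j$, we obtain the bounds on $u-Q^Y$ and on $Y-X$.

By the continuity equation $\nabla_Y\Phi$ is $C^1$. So $Y$ is $C^1$, and differentiating $\nabla_Y\Phi(t,Y(t))=0$ gives
\[
\int D^2\Gamma\Big(\frac{x-Y}\e\Big)\big(\kk+\rho(v-\dot Y)\big)\,dx=0 .
\]
By nondegeneracy $|\dot Y-v|\le C\|\kk\|_1\le CD_j$.
\end{proof}

From now on we write $z=x-Y_j(t)$, $\bar u_j=Q_j^{Y_j}$, $\bar\rho_j=\bar\rho_j^{Y_j}$ and
\[
W_j(t,x)=\e^{-3/2}(1+|z|/\e)^{-4}.
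\]
Then $|\dot Y_j|\le\theta$ and $\bar u_j+\e|\nabla\bar u_j|\le CW_j$. We call a function $f$ on $[0,T_1]\times\R^3$ a \emph{$j$-remainder} if $|f|\le W_j\fr+\fs$, where $\fr,\fs\ge0$ and
\begin{equation}\label{rem}
\|\fr(t)\|_2\le C\eta(t),\qquad\|\fs(t)\|_1\le C\eta(t)^2,\qquad\|\fs(t)\|_{4/3}\le C\e^{-3/4}\eta(t)^2 .
\end{equation}
By \eqref{dec}, Lemma \ref{centre} and the inequality $\|w\|_4\le C\e^{-3/4}\|w\|_\e$,
\begin{equation}\label{isrem}
(\rho_j,\J_j)-\bar\rho_j(1,v_j)\ \text{ and }\ \kk_j\ \text{ are $j$-remainders.}
\end{equation}
We have $\||z|^kW_j\|_2\le C\e^k$ for $k=0,1,2$, and $\e\le\eta\le\e^{3/4}$. Thus the first two bounds in \eqref{rem} already imply
\begin{equation}\label{mom}
\|f\|_1\le C\eta,\qquad\int|f|\min\Big\{1,\frac{|z|^2}\e\Big\}\le C\eta^2,\qquad\int|f|\min\{\sqrt\e,\e+|z|\}\le C\e\eta .
\end{equation}

The following lemma is proved in Appendix \ref{appB}. Its point is that no negative power of $\e$ appears.

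\begin{Lem}[Light cone estimate]\label{cone}
Let $f_1$ be a $j$-remainder and $f_2$ an $i$-remainder, extended by zero to $t<0$. For $t\in[0,T_1]$,
\[
\big\|\cC|f_2|(t)\big\|_4\le C\eta(t),\qquad\int_0^t\!\!\int|f_1|\,\cC|f_2|\le C\int_0^t\eta^2 .
\]
\end{Lem}

\subsection{The Lorentz force inside a wave}

Let $\Sigma_\e=\min\{\Sigma,\sqrt\e\}$ and
\[
\Theta_j(t,z)=q_j^2\,g(0)\int\nu_j(y)\,\Sigma_\e\big(v_j(t),z-\e\Lambda_j(t)y\big)\,dy .
\]
This function is even in $z$. By dominated convergence it is $C^1$, and
\begin{equation}\label{theta}
|\nabla\Theta_j|\le C,\qquad|\Theta_j|+|\partial_t\Theta_j|\le C\min\{\sqrt\e,\e+|z|\}.
\end{equation}
Here $\partial_t$ is taken at fixed $z$. Below, $\Theta_j$ and its derivatives are evaluated at $(t,x-Y_j(t))$.

\begin{Prop}\label{force}
There are functions $\Xi_j\ge0$ such that
\[
\big|q_j(\E+v_j\times\HH)-\F_j-\nabla\Theta_j\big|\le\Xi_j,\qquad|\E|\le C+\Xi_j,
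\]
and $\int_0^t\!\int|f|\,\Xi_j\le C\int_0^t\eta^2$ for every $j$-remainder $f$ and every $t\in[0,T_1]$.
\end{Prop}
\begin{proof}
We regard $\bar\rho_i$ as a superposition of point charges. For $|y|\le\e^{-1/2}$ let
\[
Z_{i,y}(s)=\begin{cases}Y_i(s)+\e\Lambda_i(s)y,&0\le s\le T_1,\\ Z_{i,y}(0)+X_i(s)-X_i(0),&s<0 .\end{cases}
\]
By Lemma \ref{centre}, on $(-\infty,t]$ we have
\begin{equation}\label{close}
|Z_{i,y}-X_i|+|\dot Z_{i,y}-v_i|\le C(\eta(t)+\e|y|)\le C\sqrt\e .
\end{equation}
In particular $|\dot Z_{i,y}|\le\theta$. Define $R_i$ by
\begin{equation}\label{split}
(\rho_i,\J_i)=(1,v_i)\int_{|y|\le\e^{-1/2}}\nu_i(y)\,\delta_{Z_{i,y}}\,dy+R_i .
\end{equation}

{\bf Step 1:} the field of $R_i$. By \eqref{isrem} and the exponential decay of $\nu_i$, the function $R_i^+=R_i\mathbf 1_{\{t\ge0\}}$ is an $i$-remainder. By \eqref{past}, $R_i\mathbf 1_{\{t<0\}}$ is a superposition of translates of $\mathbf 1_{\{t<0\}}(1,v_i)\delta_{X_i}$, with a weight whose $L^1$ norm is at most $C\eta(0)$. By Lemmas \ref{lin}(i) and \ref{point}, the field of $R_i$ is bounded by
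\begin{equation}\label{fieldR}
C\eta(t)+C\,\cC|R_i^+| .
\end{equation}

{\bf Step 2:} the main part. Let $(\E',\HH')$ be the sum of the external field and of the fields of the first terms in \eqref{split}. It is bounded, by Lemma \ref{point}. Apply Lemma \ref{pert} with $X=X_i$, $Z=Z_{i,y}$, $\w=v_i$ and $x_0=X_j(t)$. We use (i) and (ii) if $i\ne j$, and (i) and (iii) if $i=j$. Integrating against $\nu_i$ and using \eqref{close}, we get
\[
\Big|q_j(\E'+v_j\times\HH')-\F_j-q_j^2g(0)\int\nu_j(y)\nabla_z\Sigma(v_j,z-\e\Lambda_jy)\,dy\Big|\le C(\eta+|z|).
\]
Since $\Sigma(v,z)\le|z|$, we have $|\nabla_z(\Sigma-\Sigma_\e)(v,z)|\le C|z|^2/\e$. Also $|z|\le\e+|z|^2/\e$, and all the terms on the left are bounded. Therefore
\[
\big|q_j(\E'+v_j\times\HH')-\F_j-\nabla\Theta_j\big|\le C\eta+C\min\{1,|z|^2/\e\}.
\]
We take $\Xi_j=C\big(\eta+\min\{1,|z|^2/\e\}+\sum_i\cC|R_i^+|\big)$. The integral bound follows from \eqref{mom} and Lemma \ref{cone}.
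\end{proof}

\subsection{The work of the self-field}

For integrable functions of time we write $B_1\simeq B_2$ if
\[
\Big|\int_0^t(B_1-B_2)\Big|\le C\e\eta(t)+C\int_0^t\eta^2\qquad\text{for all }t\in[0,T_1].
\]
Any term which is $O(\eta^2)$, in particular $O(\e\eta)$, is $\simeq0$. An integration by parts shows that
\begin{equation}\label{parts}
\ell\cdot\dot B\simeq0\qquad\text{if }|B|\le C\e\eta\text{ and }|\ell|+|\dot\ell|\le C .
\end{equation}

\begin{Lem}\label{selfwork}
For each wave,
\[
\int\kk\cdot\big[q(\E+v\times\HH)-\F\big]\simeq\int\bar\rho\,(\dot\Lambda\Lambda^{-1}z)\cdot\nabla\Theta .
\]
\end{Lem}
\begin{proof}
By Proposition \ref{force} and \eqref{isrem}, the left hand side is $\simeq\int\kk\cdot\nabla\Theta$. We differentiate $\int\rho\,\Theta$ by means of the continuity equation, and $\int\bar\rho\,\Theta=\int\nu(y)\Theta(t,\e\Lambda y)\,dy$ directly. This gives
\[
\frac d{dt}\int(\rho-\bar\rho)\Theta=\int\kk\cdot\nabla\Theta-\int\bar\rho\,(\dot\Lambda\Lambda^{-1}z)\cdot\nabla\Theta+\int(\rho-\bar\rho)\partial_t\Theta+(v-\dot Y)\cdot\int\rho\nabla\Theta .
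\]
By \eqref{mom} and \eqref{theta}, both $\int(\rho-\bar\rho)\Theta$ and $\int(\rho-\bar\rho)\partial_t\Theta$ are $O(\e\eta)$. By parity $\int\bar\rho\nabla\Theta=0$, so the last term is $O(\eta^2)$. We conclude by \eqref{parts}.
\end{proof}

\section{The behaviour as $\e\to0$ in the Schr\"odinger case}\label{sec5}

\begin{proof}[Proof of Theorem \ref{thS}]
{\bf Step 1:} the modulated energy. Assume \eqref{boot}. We construct absolutely continuous functions $\cH_j$ on $[0,T_1]$ such that
\begin{equation}\label{goal}
C^{-1}D_j^2\le\cH_j\le CD_j^2,\qquad\dot\cH_j\simeq0 .
\end{equation}
Let
\[
\cH=\cE-v\cdot\PP+\frac m2|v|^2-\Big(\frac1{2m}\|\nabla Q\|_2^2-\frac2p\|Q\|_p^p\Big).
\]
Put $U(y)=\e^{3/2}u(\e y)$, so that $\|U\|_2=\|Q\|_2=1$. Define $\cI$ with $\lambda=2m\omega$ and $\mu=2m$. Since $|\bPi\psi|^2=\e^2|\nabla u|^2+m^2|\beta|^2$ a.e., we have
\[
\cH=\frac m2\kappa^2+\frac1m\big(\cI(U)-\cI(Q)\big).
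\]
Lemma \ref{coer} gives the first part of \eqref{goal}. Moreover $\PP-mv=m\int\kk$ and $m\dot v=\F$. So, by \eqref{work},
\[
\dot\cH=\int\kk\cdot\big[q(\E+v\times\HH)-\F\big].
\]
As $\Lambda=I$, Lemma \ref{selfwork} gives $\dot\cH\simeq0$.

{\bf Step 2:} proof of (i). By \eqref{goal} and \eqref{data},
\[
D_j(t)^2\le C\e\eta(t)+C\int_0^t\eta^2 .
\]
By Lemma \ref{centre}, $|Y_j-X_j|(t)\le C\e+C\int_0^t\eta$ and $d_j\le|Y_j-X_j|+CD_j$. Since $\eta$ is nondecreasing, it follows that $\eta(t)^2\le C\e\eta(t)+C\int_0^t\eta^2$. The Young inequality and the Gronwall Lemma yield
\[
\eta(T_1)\le C_0\e,
\]
with $C_0$ independent of $\e$ and $T_1$. For small $\e$, both $\eta(0)$ and $C_0\e$ are less than $\e^{3/4}$. By continuity, $\eta\le C_0\e$ on all of $[0,T]\cap[0,T_\e)$. This bounds the norms in Proposition \ref{cauchy}, so $T_\e>T$ and (i) holds.

{\bf Step 3:} the sources and the fields. By \eqref{isrem} and \eqref{mom}, $\|(\rho_j,\J_j)-\bar\rho_j(1,v_j)\|_1\le C\e$. Also $\int|x-X_j|\bar\rho_j\le C\e$, and (ii) follows.

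By \eqref{fieldR} and Lemma \ref{cone}, $(\E,\HH)-(\E',\HH')$ is $O(\e)$ in $L^4+L^\infty$, uniformly in $t$. The field $(\E',\HH')$ and the limit field are uniformly bounded. For every $R$, Lemma \ref{pert}(i),(ii) with $x=x_0$ and arbitrary $v$ shows that they differ by at most $C(R)\e$ on the set
\[
\{|x|\le R,\ \min_i|x-X_i(t)|\ge1/R\}.
\]
This gives the convergence in $L^\infty(0,T;L^4_{\rm loc})$.
\end{proof}

\section{The behaviour as $\e\to0$ in the Klein-Gordon case}\label{sec6}

We again assume \eqref{boot} and look for functions satisfying \eqref{goal}. For each wave let
\[
\cH=\cE-v\cdot\PP-M/\gamma .
\]
Write $e^{-iS}\Pi^0\psi=\alpha+i\zeta$. Since $e^{-iS}\bPi\psi=\beta-i\e\nabla u$ a.e.,
\begin{equation}\label{ep}
e=\frac{\alpha^2+\zeta^2+|\beta|^2+\e^2|\nabla u|^2+m^2u^2}2-\frac\mu p\,\e^{3(p-2)/2}u^p,\qquad\mathbf p=\alpha\beta-\e\zeta\nabla u .
\end{equation}

\begin{Lem}\label{KGcoer}
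We have $C^{-1}D^2\le\cH\le CD^2$.
\end{Lem}
\begin{proof}
Let $U(y)=\e^{3/2}u(\e\Lambda y)$, and define $\cI$ with $\lambda=m^2-\omega^2$, so that $M=\omega+\cI(Q)$. We complete the squares in \eqref{ep}. Using $\int u\alpha=1$ and $\det\Lambda=1/\gamma$, we get
\[
\cH=\frac12\|\zeta+\e v\cdot\nabla u\|_2^2+\frac12\|\beta-\alpha v\|_2^2+\frac1{2\gamma^2}\|\alpha-\gamma\omega u\|_2^2+\frac1\gamma\big(\cI(U)-\cI(Q)\big).
\]
The sum of the first three terms is comparable to $\kappa^2$, so Lemma \ref{coer} gives the upper bound. Next, $\|u\|_2^2=\|U\|_2^2/\gamma$ and $\int u(\alpha-\gamma\omega u)=\omega(\|Q\|_2^2-\|U\|_2^2)$. By the Cauchy-Schwarz inequality,
\[
\frac1{2\gamma^2}\|\alpha-\gamma\omega u\|_2^2\ge\frac1\gamma\,\frac{\omega^2}{2\|U\|_2^2}\big(\|U\|_2^2-\|Q\|_2^2\big)^2 .
\]
The lower bound in \eqref{freq} says that $\omega^2>\lambda(p-2)/(10-3p)$. So Lemma \ref{coer} applies with some $b<\omega^2$. Since $\|U\|_2$ is close to $\|Q\|_2$, a fixed fraction, less than one, of the third term of $\cH$ supplies the extra term required by that lemma. The lower bound follows.
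\end{proof}

Let $\bar e$ and $\bar{\mathbf p}$ be given by \eqref{ep} with $(u,\alpha,\beta,\zeta)$ replaced by $(\bar u,\gamma\omega\bar u,\gamma\omega v\bar u,-\e v\cdot\nabla\bar u)$. They are even in $z$ and bounded by $C\e^{-3}\exp(-|z|/(C\e))$. With $w=u-\bar u$ we have
\[
|e-\bar e|+|\mathbf p-\bar{\mathbf p}|\le C\big(W\fr+\fr^2+\e^{3(p-2)/2}|w|^p\big)
\]
for a function $\fr$ with $\|\fr\|_2\le C\eta$. Moreover $\e^{3(p-2)/2}\|w\|_p^p\le C\|w\|_\e^p\le C\eta^2$. Hence \eqref{mom} holds for $e-\bar e$ and $\mathbf p-\bar{\mathbf p}$. A change of variables and the radial symmetry of $Q$ give
\[
\int\bar e=\frac1\gamma\Big[M+\gamma^2|v|^2\Big(\omega^2\|Q\|_2^2+\frac13\|\nabla Q\|_2^2\Big)\Big]=M\gamma,
\]
and therefore
\begin{equation}\label{Egamma}
\cE=M\gamma+O(\eta).
\end{equation}

The key observation is that $\Sigma(v,\Lambda y)=|y|/\gamma$. It implies that $\tilde\Theta(y)=\Theta(t,\e\Lambda y)$ is radial, so that
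\begin{equation}\label{iso}
\int\bar\rho\;z\otimes\nabla\Theta=\Lambda\Big(\int\nu\;y\otimes\nabla\tilde\Theta\Big)\Lambda^{-1}=\vartheta(t)\,I
\end{equation}
for a scalar $\vartheta$. For $q\ne0$ this scalar is of order $\e$, so it cannot be neglected. It appears twice in the next proof, with opposite signs.

\begin{Lem}\label{KGdot}
We have $\dot\cH\simeq0$.
\end{Lem}
\begin{proof}
By \eqref{motion}, $M\gamma\dot v=(I-v\otimes v)\F$ and $\F\cdot v=M\dot\gamma$. Moreover
\[
(I-v\otimes v)(\PP-M\gamma v)=\PP-v(\cE-\cH).
\]
Using \eqref{work} and $\cH=O(\eta^2)$, we obtain
\begin{align*}
\dot\cH&=q\int\kk\cdot(\E+v\times\HH)-\dot v\cdot(\PP-M\gamma v)\\
&=\underbrace{\int\kk\cdot\big[q(\E+v\times\HH)-\F\big]}_{I_1}+\underbrace{\F\cdot\Big(\int\J-v-\frac{\PP-v\cE}{M\gamma}\Big)}_{I_2}+O(\eta^2).
\end{align*}
By Lemma \ref{selfwork} and \eqref{iso},
\[
I_1\simeq\vartheta\operatorname{tr}(\dot\Lambda\Lambda^{-1})=\vartheta\,\frac d{dt}\log\det\Lambda=-\vartheta\,\frac{\dot\gamma}\gamma .
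\]

By \eqref{Egamma} and Lemma \ref{centre}, replacing $v$ by $\dot Y$ in both places in $I_2$ produces an error $O(\eta^2)$. Let $\xi(z)=z\chi(|z|/\sqrt\e)$, where $\chi$ is a smooth cut-off equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. By \eqref{mom}, the integrals of $|\rho|$, $|\J|$, $|e|$ and $|\mathbf p|$ over $\{|z|\ge\sqrt\e\}$ are $O(\eta^2)$. Testing the continuity equation and \eqref{balloc} with $\xi(x-Y(t))$, we find
\begin{align*}
\frac d{dt}\int\xi\rho&=\int\J-\dot Y+O(\eta^2),\\
\frac d{dt}\int\xi e&=\PP-\dot Y\cE+q\int\xi\,(\J\cdot\E)+O(\eta^2).
\end{align*}
Since $\xi$ is odd and $\bar\rho,\bar e$ are even, \eqref{mom} shows that $\int\xi\rho$ and $\int\xi e$ are $O(\e\eta)$. The functions $\F$ and $\gamma$ are Lipschitz, so \eqref{parts} gives
\[
I_2\simeq\frac{\F}{M\gamma}\cdot q\int\xi\,(\J\cdot\E).
\]
Here we may replace $\J$ by $\bar\rho v$. Indeed the difference is a remainder and $|\E|\le C+\Xi$, so \eqref{mom} and Proposition \ref{force} apply. Next, $v\cdot\E=v\cdot(\E+v\times\HH)$, and $\xi\bar\rho$ is itself a remainder, because $|\xi|\bar\rho\le CW\,|z|W$. By Proposition \ref{force},
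\[
I_2\simeq\frac{\F}{M\gamma}\cdot\int\xi\,\bar\rho\;v\cdot(\F+\nabla\Theta).
\]
Finally $\int\xi\bar\rho=0$ and $\int|\xi-z|\bar\rho\le C\e^2$. So, by \eqref{iso},
\[
I_2\simeq\vartheta\,\frac{\F\cdot v}{M\gamma}=\vartheta\,\frac{\dot\gamma}\gamma ,
\]
and $I_1+I_2\simeq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thKG}]
Lemmas \ref{KGcoer} and \ref{KGdot} give \eqref{goal}. Steps 2 and 3 of the proof of Theorem \ref{thS} use only \eqref{goal} and the results of Sections \ref{sec3} and \ref{sec4}, so they apply without change. The assertion on $T_*$ is contained in Proposition \ref{ode}.
\end{proof}

\appendix

\section{The Cauchy problem}\label{appA}

We prove Proposition \ref{cauchy}. The value of $\e$ plays no role, so we write $\e=1$ and $h=h_1$. We work on a bounded time interval and put $\mathcal A=(\phi,\A)$, $\mathcal J=\sum_jq_j(\rho_j,\J_j)$.

For negative times $\mathcal J$ is a superposition of point sources with integrable weights. By Lemma \ref{point} its potential is bounded and Lipschitz. Hence, by Lemma \ref{lin},
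\begin{equation}\label{Abound}
\|\mathcal A(t)\|_*:=\|\mathcal A(t)\|_\infty+\|\nabla_{t,x}\mathcal A(t)\|_{L^4+L^\infty}\le C+C\int_0^t\|\mathcal J\|_{L^1\cap L^{4/3}} .
\end{equation}
Suppose that the norms in Proposition \ref{cauchy} are bounded. Since $|\nabla|\psi||\le|\bPi\psi|$, the source $\mathcal J$ is then bounded in $L^1\cap L^{4/3}$. Consequently
\begin{equation}\label{apriori}
\|\mathcal A\|_*,\quad\|\psi_j\|_{H^1}\quad\text{and, for \eqref{KG},}\quad\|\partial_t\psi_j\|_2\quad\text{are bounded.}
\end{equation}

\subsection{The balance laws}
Given a solution, let $\psi^\delta$ be a mollification of $\psi$ in $x$. By \eqref{Abound}, every term of the matter equation is continuous, with values in $L^2$, with respect to $(\psi,\partial_t\psi)\in H^k\times L^2$. So $\psi^\delta$ solves the same equation, with the same $\mathcal A$, up to an error which tends to zero in $L^1_tL^2_x$. In the computation of Section \ref{sec2} this error is multiplied by $\psi^\delta$, $\Pi^0\psi^\delta$ and $\bPi\psi^\delta$, which are bounded in $L^2$. Letting $\delta\to0$ we obtain \eqref{bal} and \eqref{balloc}, with $\cE$ and $\PP$ absolutely continuous.

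\subsection{The Klein-Gordon case}
The matter equation reads $\Box\psi+m^2\psi=B$, where $B$ is a linear combination of terms of the form $\mathcal A\nabla_{t,x}\psi$, $(\nabla_{t,x}\mathcal A)\psi$, $\mathcal A^2\psi$ and $h(\psi)$. Consider the norm
\[
\|\mathcal A\|_*+\sum_j(\|\psi_j\|_{H^1}+\|\partial_t\psi_j\|_2).
\]
Since $p<4$, both $B\in L^2$ and $\mathcal J\in L^1\cap L^{4/3}$ are Lipschitz on bounded sets for this norm. The Duhamel formula and \eqref{ret} form a Volterra system for $(\psi,\mathcal A)$. By the energy inequality and Lemma \ref{lin}(i),(ii), it is uniquely solvable by contraction as long as this norm stays bounded. The continuation criterion follows from \eqref{apriori}.

\subsection{The Schr\"odinger case}
{\bf Step 1:} the linear equation. For $t\le-T_0$ we have $\mathcal J=\mathcal J_\infty=(\rho_\infty,0)$, with $\rho_\infty\in L^1\cap L^2$. Thus
\begin{equation}\label{Adec}
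\mathcal A=\mathcal A^{\rm ex}+(\mathcal K*\rho_\infty,0)+G*(\mathcal J-\mathcal J_\infty).
\end{equation}
The second term is static, bounded and Lipschitz, with second derivatives in $L^2$. If $\mathcal J\in L^\infty_tL^2_x$, the third is in $C_tH^2\cap C^1_tH^1$ by Lemma \ref{lin}(iii). Hence $\mathsf H(t)=\frac1{2m}\bPi^2+q\phi$ is self-adjoint on $H^2$, with uniformly equivalent graph norms, and it is $C^1$ in $t$ as an operator from $H^2$ to $L^2$. By Kato's theorem \cite{K70}, such a family generates a unitary propagator which is bounded and strongly continuous on $H^2$.

Let $I=[t_0,t_0+\delta]$, $f\in W^{1,\infty}(I;L^2)$ and $\tilde\psi(t_0)\in H^2$. The solution of $i\partial_t\tilde\psi=\mathsf H\tilde\psi-f$ belongs to $C_tH^2\cap C_t^1L^2$, and
\begin{equation}\label{kato}
\|\tilde\psi\|_{L^\infty H^2}+\|\partial_t\tilde\psi\|_{L^\infty L^2}\le C\big(\|\tilde\psi(t_0)\|_{H^2}+\|f(t_0)\|_2+\|\partial_tf\|_{L^1L^2}\big).
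\end{equation}
Indeed $\tilde\psi-(\mathsf H+i)^{-1}f$ solves the same equation with a source in $L^\infty H^2$.

{\bf Step 2:} local existence, following \cite{K87}. Suppose that the solution is known up to $t_0$, with $\|\psi_j(t_0)\|_{H^2}\le R$ and $\|\mathcal J\|_2\le R$ before $t_0$. Consider the pairs $(\psi,\mathcal J)$ on $I$, with $\psi=(\psi_j)_j$ and $\psi(t_0)$ given, such that
\[
\|\psi\|_{L^\infty H^2}+\|\partial_t\psi\|_{L^\infty L^2}\le R_1,\qquad\|\mathcal J\|_{L^\infty L^2}\le R_2 .
\]
They form a complete space for the distance of $L^\infty L^2\times L^\infty H^{-1}$. To such a pair we associate $\mathcal A$ by \eqref{Adec}, then the solution $\tilde\psi$ of $i\partial_t\tilde\psi=\mathsf H\tilde\psi-h(\psi)$ with $\tilde\psi(t_0)=\psi(t_0)$, and then the source $\tilde{\mathcal J}$ of $(\tilde\psi,\mathcal A)$.

If $\delta R_2\le1$, the right hand side of \eqref{kato} is at most $C(R)(1+\delta R_1^{p-1})$, and $\|\tilde{\mathcal J}\|_2\le C(R)\|\tilde\psi\|_{H^2}^2$. We choose $R_1=2C(R)$, then $R_2=C(R)R_1^2$, and then $\delta$ small. The space is then mapped into itself. For two pairs, unitarity and Lemma \ref{lin}(iii) with $s=-1$ give
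\begin{align*}
\|\mathcal A-\mathcal A'\|_{L^\infty H^1}&\le C\delta\|\mathcal J-\mathcal J'\|_{L^\infty H^{-1}},\\
\|\tilde\psi-\tilde\psi'\|_{L^\infty L^2}&\le C\delta\big(\|\mathcal A-\mathcal A'\|_{L^\infty H^1}+\|\psi-\psi'\|_{L^\infty L^2}\big),\\
\|\tilde{\mathcal J}-\tilde{\mathcal J}'\|_{L^\infty H^{-1}}&\le C\big(\|\tilde\psi-\tilde\psi'\|_{L^\infty L^2}+\|\mathcal A-\mathcal A'\|_{L^\infty H^1}\big).
\end{align*}
In the last line we used that $H^2\cdot H^{-1}$ and $L^2\cdot H^1$ embed in $H^{-1}$. So the map is a contraction for some $\delta=\delta(R)$, and the same estimates give uniqueness. In view of \eqref{apriori}, the solution continues as long as $\|\psi\|_{H^2}$ is bounded.

{\bf Step 3:} continuation. Assume that $T_\e<\infty$ and that \eqref{apriori} holds. The function $\varphi=\Pi^0\psi=\frac1{2m}\bPi^2\psi-h(\psi)$ satisfies, in $H^{-2}$,
\[
i\partial_t\varphi=\mathsf H\varphi+\frac{iq}{2m}(\E\cdot\bPi+\bPi\cdot\E)\psi-\Pi^0h(\psi),\qquad|\Pi^0h(\psi)|\le C|\psi|^{p-2}|\varphi| .
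\]
By \eqref{apriori}, $y=2+\|\psi\|_{H^2}$ is comparable to $2+\|\varphi\|_2$, and $\E$ is bounded in $L^4+L^\infty$. By the Lorenz condition, $\dv(\E-\E^{\rm ex})=\Box(\phi-\phi^{\rm ex})$. This is bounded in $L^2$ by \eqref{Adec} and Lemma \ref{lin}(iii), since the densities $\rho_j$ are. The Duhamel formula then gives
\begin{equation}\label{y}
y(t)\le C+C\int_0^t\big(1+\|\psi\|_\infty^{p-2}\big)\,y .
\end{equation}

To bound $\|\psi\|_\infty$ we use an argument of Koch and Tzvetkov \cite{KT}, applied to the Maxwell-Schr\"odinger system in \cite{NW}. By \eqref{apriori}, $f=(i\partial_t+\frac1{2m}\Delta)\psi$ is bounded in $L^2$. Let $\psi_\lambda,f_\lambda$, $\lambda=1,2,4,\dots$, be the Littlewood-Paley pieces. On an interval $I$ of length $T_\e/\lambda$, the Bernstein inequality and the endpoint Strichartz estimate in $L^2_tL^6_x$ \cite{KeT} give
\[
\|\psi_\lambda\|_{L^2(I;L^\infty)}\le C\lambda^{1/2}\big(\inf_I\|\psi_\lambda\|_2+\|f_\lambda\|_{L^1(I;L^2)}\big)\le C\big(\lambda\|\psi_\lambda\|_{L^2(I;L^2)}+\|f_\lambda\|_{L^2(I;L^2)}\big).
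\]
We sum the squares over a partition of $[0,T_\e)$, and then over $\lambda$. It follows that $\beta_0=\sum_\lambda\|\psi_\lambda\|_\infty^2$ belongs to $L^1(0,T_\e)$. We also have $\|\psi_\lambda\|_\infty\le C\lambda^{-1/2}y$. Splitting the sum $\sum_\lambda\psi_\lambda$ at $\lambda=y^2$, we get
\[
\|\psi\|_\infty^2\le C(1+\beta_0)\log y .
\]
Since $p-2<2$, \eqref{y} becomes $y\le C+C\int_0^t(1+\beta_0)\,y\log y$. So $y$ is bounded on $[0,T_\e)$, which contradicts Step 2. \qed

\section{Proof of Lemma \ref{cone}}\label{appB}

Fix $t\le T_1$. Write $|f_1|\le W_j\fr_1+\fs_1$ and $|f_2|\le W_i\fr_2+\fs_2$, and set $\fr_k=\fs_k=0$ at times outside $[0,t]$. Extend the centres as constants outside $[0,T_1]$. Let $\cC^+=\cC$. Its adjoint for the space-time pairing $\langle\cdot,\cdot\rangle$ is
\[
\cC^-f(s,x)=\int f(s+|x-y|,y)\,dy .
\]
Let $(Y,W,\fr,\fs)$ belong to either remainder. We claim that, for $s\in[0,t]$,
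\begin{equation}\label{three}
\|\cC^\pm(W^2)(s)\|_\infty\le C,\qquad\|\cC^\pm(W\fr)(s)\|_4\le C\eta(t),\qquad\|\cC^\pm\fs(s)\|_4\le C\eta(t).
\end{equation}

The map $y\mapsto y-Y(s\mp|x-y|)$ is a perturbation of the identity with Lipschitz constant $\theta<1$. Changing variables, we get $\cC^\pm(W^2)\le(1-\theta)^{-3}\|W\|_2^2\le C$. This is the first bound. By \eqref{sph}, $\|\cC^\pm\fs(s)\|_4\le C\e^{-3/4}\eta(t)^2$, and \eqref{boot} gives the third.

For the second, write $W=\e^{-3/2}V^2$ with $V=(1+|z|/\e)^{-2}$. For fixed $(s,x)$ let $\ell(\tau)=\tau-|x-Y(s\mp\tau)|$. Then $\ell'\ge1-\theta$, and $|y-Y(s\mp\tau)|\ge|\ell(\tau)|$ on the sphere $|y-x|=\tau$. With $f=\e^{-3/2}V\fr$, the H\"older inequality gives
\begin{align*}
\cC^\pm(W\fr)(s,x)&\le\int_0^T\Big(1+\frac{|\ell(\tau)|}\e\Big)^{-2}\mathcal M_\tau[f(s\mp\tau)](x)\,d\tau\\
&\le C\e^{3/4}\Big(\int_0^T\mathcal M_\tau[f(s\mp\tau)](x)^4\,d\tau\Big)^{1/4}.
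\end{align*}
We take the $L^4$ norm in $x$ and use \eqref{sph}. Since $\|f\|_{4/3}\le\e^{-3/2}\|V\|_4\|\fr\|_2\le C\e^{-3/4}\eta(t)$, the second bound follows.

The first assertion of the lemma is contained in \eqref{three}. For the second,
\[
\langle|f_1|,\cC|f_2|\rangle\le\langle W_j\fr_1,\cC(W_i\fr_2)\rangle+\langle\cC^-(W_j\fr_1),\fs_2\rangle+\langle\fs_1,\cC|f_2|\rangle .
\]
By the Cauchy-Schwarz inequality in the variables $(s,x,y)$, the first term is at most
\[
\langle\fr_1^2,\cC^+(W_i^2)\rangle^{1/2}\,\langle\cC^-(W_j^2),\fr_2^2\rangle^{1/2}\le C\int_0^t\eta^2 .
\]
By \eqref{three} and \eqref{rem}, each of the other two is at most $C\eta(t)\,\e^{-3/4}\int_0^t\eta^2$. By \eqref{boot}, this is at most $C\int_0^t\eta^2$. \qed

\end{document}
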